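\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{xspace}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\sys}[1]{\ensuremath{\mathsf{#1}}\xspace}
\newcommand{\PA}{\sys{PA}}
\newcommand{\KF}{\sys{KF}}
\newcommand{\KFcs}{\sys{KF_{cs}}}
\newcommand{\PKF}{\sys{PKF}}
\newcommand{\CPKF}{\sys{CPKF}}
\newcommand{\FDE}{\sys{FDE}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\LT}{\mathcal{L}_T}
\newcommand{\Sent}{\mathsf{Sent}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Bew}{\mathsf{Bew}}
\newcommand{\Cj}{\mathsf{Cj}}
\newcommand{\Concl}{\mathsf{Concl}}
\newcommand{\Prem}{\mathsf{Prem}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Prog}{\mathsf{Prog}}
\newcommand{\cor}[1]{\ulcorner #1\urcorner}
\newcommand{\ud}[1]{\text{\d{$#1$}}}
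\newcommand{\To}{\Rightarrow}
\newcommand{\GD}{\Gamma\To\Delta}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\ \text{\footnotesize(#3)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Reinhardt's Program and Cyclic Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reinhardt proposed to treat the classical truth theory \KF as an instrument, and to justify its use from within the partial logic of Kripke's fixed points, much as Hilbert had hoped to justify ideal mathematics by finitary means. Halbach and Horsten argued that natural axiomatizations of Kripke's theory in that logic are no stronger than their theory \PKF, which is weaker than \KF. We show that Reinhardt's program can be carried out in its Hilbertian form, with no new axiom, rule or connective. It suffices to admit circular \PKF-derivations that satisfy the usual condition of infinite descent. The resulting theory \CPKF derives a single sequent which says that every inference that \KF proves to preserve truth does preserve truth. It does the same for every extension of \KF by finitely many of its own consequences. We also determine its strength: the theorems of \CPKF are exactly the sentences provably true in \KF with transfinite induction below the small Veblen ordinal. Transparent truth in strong Kleene logic can thus exceed the limit of predicativity.
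\end{abstract}

\section{Introduction}

\citet{Kri} showed how a language can contain its own truth predicate if some of its sentences are left without a truth value. His construction has been axiomatized in two ways. The theory \KF of \citet{Fef} describes the fixed points from outside, in classical logic. It is easy to work in, but it proves sentences, such as excluded middle for the Liar, that are true in no consistent fixed point. The theory \PKF of \citet{HH} is formulated in the partial logic of the fixed points themselves and does not have this defect.

\citet{Rei85,Rei86} suggested that we keep \KF but believe only its \emph{significant part}, the sentences $\varphi$ such that $\KF\vdash T\cor\varphi$. The other theorems are to play the role of Hilbert's ideal statements. He asked whether one can ``justify the use of nonsignificant sentences entirely within the framework of significant sentences'' \citep[p.~225]{Rei86}, and he thought the prospects better than Hilbert's.

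The best known verdict is negative. \PKF has transfinite induction for its full language only below $\omega^\omega$, while \KF has it below $\varepsilon_0$, and so \PKF misses significant and even arithmetical theorems of \KF. \citet{HH} argue further that ``any natural axiomatization of Kripke's theory in Strong Kleene logic has the same proof-theoretic strength as \PKF''. \citet{HN} count this as a serious cost of nonclassical logic. Later work has recovered strength by adding something to the nonclassical theory. \citet{Nic} adds transfinite induction below $\varepsilon_0$, \citet{FNH} add iterated reflection rules, \citet{FND} add a conditional, and \citet{Fie} adds a predicate of strong classicality. \citet{CS} urge that the significant part of \KF should comprise its provably truth-preserving \emph{inferences}. They end with the question whether the added transfinite induction is available from within the significant framework at all.

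Moreover, recovering the significant theorems one at a time is less than Hilbert would have asked for. He wanted a \emph{proof}, by contentual means, that the ideal methods are reliable. The corresponding demand on Reinhardt is the following.
\begin{quote}
{\sc Soundness Problem.} Is there a theory in the logic of the fixed points, motivated by Kripke's conception of truth alone, that derives
\[
\Bew_{\KF}(\cor{T\dot x\to T\dot y}),\ Tx\ \To\ Ty\ ?
\]
\end{quote}
Such a theory derives the consistency of \KF, so it must be stronger than \KF.

We give a positive answer. Kripke's conception contains an idea that neither \KF nor \PKF expresses: truths are \emph{grounded}, so that the question why a sentence is true cannot be passed on to other sentences for ever. This idea can be built into the notion of derivation. We keep the axioms and rules of \PKF, and allow a derivation to loop back to an earlier sequent, provided that on every infinite path some assumption of truth is unfolded infinitely often. Whether a finite graph meets this condition is decidable. Every line of such a derivation is an ordinary sequent that preserves truth in the least fixed point. We call the resulting theory \CPKF, and we prove two theorems about it.

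\begin{enumerate}
\item \CPKF solves the {\sc Soundness Problem} (Theorem~\ref{thm:refl}). The proof uses no ordinal notations. It applies equally to every extension of \KF by finitely many \CPKF-derivable inferences and by transfinite induction along relations that \CPKF shows to be grounded. Hence the user of \CPKF may reason classically from her own results, with full induction, and the detour can always be eliminated (Corollary~\ref{cor:closure}).
\item A sentence is derivable in \CPKF if and only if it is provably true in \KF with transfinite induction below the small Veblen ordinal $\vartheta(\Omega^\omega)$ (Theorem~\ref{thm:strength}).
\end{enumerate}
The ordinal $\vartheta(\Omega^\omega)$ is that of Kruskal's tree theorem \citep{RW}. It lies well above the Feferman--Sch\"utte ordinal $\Gamma_0$. As far as we know, no theory of transparent truth in plain strong Kleene logic has previously been shown to exceed $\Gamma_0$ without the help of postulated mathematical principles.

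Several ingredients come from elsewhere. Our notion of cyclic derivation is that of \citet{BS}. The closest earlier work is by \citet{BL}, who use cyclic proofs to express the minimality of truth. Their cyclic version of \KF has the arithmetical theorems of Kripke--Platek set theory with infinity. That cycles on simple formulae simulate induction on more complex ones was shown for arithmetic by \citet{Das}, and Lemma~\ref{lem:ind} adapts this idea. The small Veblen ordinal is known to measure classical theories of accessibility with induction for implications between positive formulae \citep{Ara}. Our well-ordering proof follows \citet{Buc}. Our upper bound combines the method of asymmetric interpretation \citep[cf.][]{Can} with a theorem of \citet{Lee} on program termination.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} fixes notation and the underlying logic. Section~\ref{sec:theories} introduces \KF, \PKF and \CPKF, and develops the tools for reasoning in \CPKF. Section~\ref{sec:reinhardt} solves the {\sc Soundness Problem}. Section~\ref{sec:strength} determines the strength of \CPKF.

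\section{Preliminaries}\label{sec:prelim}

\subsection{Language and notation}
Peano arithmetic \PA is formulated with a symbol for each primitive recursive function and with the logical constants $\neg,\wedge,\forall$. Its formulae are called \emph{arithmetical}. The language $\LT$ has in addition the predicate $T$. We write $\varphi\vee\psi$ for $\neg(\neg\varphi\wedge\neg\psi)$, $\exists v\varphi$ for $\neg\forall v\neg\varphi$, and $\varphi\to\psi$ for $\neg\varphi\vee\psi$. The empty conjunction is $0=0$ and the empty disjunction is $\neg0=0$.

We fix a standard G\"odel numbering and mark operations on codes by an underdot. The code of the numeral $\bar x$ of $x$ is $\dot x$, and $x[y/v]$ is substitution on codes. The term $\cor{\varphi(\dot{\vec x})}$ denotes the code of the result of substituting the numerals of $\vec x$ in $\varphi$. We use three arithmetical formulae.
\begin{itemize}
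\item $\Sent(x)$ says that $x$ is an $\LT$-sentence.
\item $\Val(x,y)$ says that $x$ is a closed term with value $y$.
\item $\Reg(x,y)$ says that the sentences $x$ and $y$ arise from one formula by substituting, for its free variable, two closed terms of the same value.
\end{itemize}

A formula is \emph{positive} if it is built from arithmetical formulae and formulae $Tt$ by $\wedge,\vee,\forall,\exists$. Thus $\chi\to\varphi$ is positive if $\chi$ is arithmetical and $\varphi$ is positive. For any $\varphi$, let $\varphi^+$ be the positive formula obtained by pushing negations inwards and then replacing each $\neg Tt$ by $T\ud\neg t\vee\neg\Sent(t)$. If $\varphi$ is positive, $\varphi^+$ is logically equivalent to $\varphi$.

A \emph{sequent} $\GD$ is a pair of finite sets of formulae, taken up to renaming of bound variables. It is positive if all its formulae are. We write $\varphi\Leftrightarrow\psi$ for the two sequents $\varphi\To\psi$ and $\psi\To\varphi$.

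\subsection{A sequent calculus for \FDE}
The calculus \FDE has the initial sequents $\varphi\To\varphi$ and the following rules. Here $\theta$ is a substitution of terms for variables, and the eigenvariable $u$ is not free in the conclusion.
\begin{gather*}
\rl{\GD}{\Gamma',\GD,\Delta'}{W}\qquad
\rl{\GD}{\Gamma\theta\To\Delta\theta}{Sub}\qquad
\rl{\GD,\varphi\quad\varphi,\GD}{\GD}{Cut}\\[2mm]
\rl{\varphi,\psi,\GD}{\varphi\wedge\psi,\GD}{$\wedge$L}\qquad
\rl{\GD,\varphi\quad\GD,\psi}{\GD,\varphi\wedge\psi}{$\wedge$R}\\[2mm]
\rl{\neg\varphi,\GD\quad\neg\psi,\GD}{\neg(\varphi\wedge\psi),\GD}{$\neg\wedge$L}\qquad
\rl{\GD,\neg\varphi,\neg\psi}{\GD,\neg(\varphi\wedge\psi)}{$\neg\wedge$R}\\[2mm]
\rl{\varphi(t),\GD}{\forall v\varphi,\GD}{$\forall$L}\qquad
\rl{\GD,\varphi(u)}{\GD,\forall v\varphi}{$\forall$R}\\[2mm]
\rl{\neg\varphi(u),\GD}{\neg\forall v\varphi,\GD}{$\neg\forall$L}\qquad
\rl{\GD,\neg\varphi(t)}{\GD,\neg\forall v\varphi}{$\neg\forall$R}\\[2mm]
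\rl{\varphi,\GD}{\neg\neg\varphi,\GD}{$\neg\neg$L}\qquad
\rl{\GD,\varphi}{\GD,\neg\neg\varphi}{$\neg\neg$R}\qquad
\rl{\varphi(t),\GD}{s=t,\varphi(s),\GD}{RepL}
\end{gather*}
\emph{Left} and \emph{right} rules are those whose names end in L and R. Except in (Sub), the members of $\Gamma$ and $\Delta$ are \emph{side formulae}. The formula displayed in the conclusion of a left or right rule is \emph{principal}; in (RepL) this is $\varphi(s)$. The formulae displayed in the premises are \emph{active}. The usual rules for $\vee$ and $\exists$ are derivable. Strong Kleene logic is obtained by adding the sequents $\varphi,\neg\varphi\To\emptyset$.

\section{\KF, \PKF, and \CPKF}\label{sec:theories}

\subsection{The truth clauses}
\begin{definition}[Truth clauses]\label{df:clauses}
A \emph{truth clause} is a substitution instance of one of the following triples $(\sigma,t,C)$. It is read: given $\sigma$, the sentence $t$ is true just in case $C$.
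\[
\begin{array}{llll}
 &\sigma&t&C\\ \hline
1.&\Val(x,u)\wedge\Val(y,w)&x\,\ud=\,y&u=w\\
2.&\Val(x,u)\wedge\Val(y,w)&\ud\neg(x\,\ud=\,y)&\neg u=w\\
3.&\Val(x,u)&\ud Tx&Tu\\
4.&\Val(x,u)&\ud\neg\ud Tx&T\ud\neg u\vee\neg\Sent(u)\\
5.&\Sent(x)&\ud\neg\ud\neg x&Tx\\
6.&\Sent(x\,\ud\wedge\,y)&x\,\ud\wedge\,y&Tx\wedge Ty\\
7.&\Sent(x\,\ud\wedge\,y)&\ud\neg(x\,\ud\wedge\,y)&T\ud\neg x\vee T\ud\neg y\\
8.&\Sent(\ud\forall v.x)&\ud\forall v.x&\forall z\,T(x[\dot z/v])\\
9.&\Sent(\ud\forall v.x)&\ud\neg\ud\forall v.x&\exists z\,T(\ud\neg x[\dot z/v])
\end{array}
\]
\end{definition}

Each sentence falls under exactly one of the nine lines, which presents its truth as a conjunction or a disjunction of truths of \emph{components}. True arithmetical literals count as empty conjunctions, and so does $\neg Tt$ when $t$ denotes no sentence. False arithmetical literals and non-sentences count as empty disjunctions. Let $\Cj(x)$ say that $x$ is conjunctive and $y\lhd x$ that $y$ is a component of $x$. Kripke's operator is then
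\[
K(X,x):=\big(\Cj(x)\wedge\forall y(y\lhd x\to Xy)\big)\vee\big(\neg\Cj(x)\wedge\exists y(y\lhd x\wedge Xy)\big).
\]
Provably in arithmetic, $K(X,x)$ implies $\Sent(x)$, and for each clause $\sigma$ implies that $K(X,t)$ is equivalent to $C$ with $X$ in place of $T$.

\begin{definition}[\KF]
\KF is the classical theory consisting of \PA with induction for all $\LT$-formulae, the \emph{fixed-point axiom} $\forall x(Tx\leftrightarrow K(T,x))$, and the \emph{regularity axiom} $\forall x\forall y(\Reg(x,y)\wedge Tx\to Ty)$. The theory \KFcs has in addition $\forall x\neg(Tx\wedge T\ud\neg x)$.
\end{definition}

\begin{definition}[\PKF]
\PKF extends \FDE by the following initial sequents and rules.
\begin{itemize}
\item[(i)] $\To\varphi$ for each axiom $\varphi$ of \PA, including the arithmetical identity axioms; also $\To s=t,\neg s=t$ and $s=t,\neg s=t\To\emptyset$.
\item[(ii)] $Tt\To\Sent(t)$; \ $\neg Tt\Leftrightarrow T\ud\neg t\vee\neg\Sent(t)$; \ $\Reg(s,t),Ts\To Tt$.
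\item[(iii)] For each truth clause $(\sigma,t,C)$, with $\sigma$ counted among the side formulae,
\[
\rl{\sigma,C,\GD}{\sigma,Tt,\GD}{$T$L}\qquad\rl{\sigma,\GD,C}{\sigma,\GD,Tt}{$T$R}
\]
\item[(iv)] For each formula $\varphi$, with eigenvariable $u$,
\[
\rl{\varphi(u),\GD,\varphi(Su)}{\varphi(0),\GD,\varphi(t)}{IND}
\]
\end{itemize}
\end{definition}

Up to details of presentation, these are the theories studied by \citet{CS}. The following facts are standard. They are proved by induction on formulae and by distinguishing cases according to the clauses \citep[cf.][]{Can,HH}.

\begin{fact}\label{fact:basic}
\begin{itemize}
\item[(i)] \PKF derives every arithmetical sequent provable in \PA, and the classical negation rules for arithmetical formulae.
\item[(ii)] \PKF derives $Tx\Leftrightarrow K(T,x)$, and for all $\varphi$ it derives $\varphi(\vec x)\Leftrightarrow T\cor{\varphi(\dot{\vec x})}$ \emph{(transparency)}.
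\item[(iii)] \KF proves $\varphi^+(\vec x)\leftrightarrow T\cor{\varphi(\dot{\vec x})}$ for all $\varphi$.
\end{itemize}
\end{fact}

A sequent $\GD$ is a \emph{significant inference} of an extension $U$ of \KF if $U$ proves $\bigwedge\Gamma^+\to\bigvee\Delta^+$. By Fact~\ref{fact:basic}(iii), this says that if all members of $\Gamma$ are true, so is some member of $\Delta$.

\subsection{Cyclic derivations}
\begin{definition}[\CPKF]\label{df:cpkf}
A \emph{pre-derivation} is a finite rooted directed graph whose nodes are labelled by sequents and are all reachable from the root. Each node is either a leaf labelled by an initial sequent of \PKF, or the conclusion of a specified application of a \PKF-rule, with edges leading to its premises.

Along such an edge, a formula $\chi$ in the antecedent of the conclusion \emph{continues} as a formula $\chi'$ in the antecedent of the premise if
\begin{itemize}
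\item[(a)] $\chi=\chi'$ is a side formula, or
\item[(b)] the rule is a left rule, $\chi$ is principal and $\chi'$ is active, or
\item[(c)] the rule is (Sub) and $\chi=\chi'\theta$.
\end{itemize}
Case (b) for the rule ($T$L) is called \emph{progress}. A \emph{trace} along a path is a sequence of formulae, one for each node, each continuing as the next. A \emph{cyclic derivation} is a pre-derivation in which every infinite path has a tail with a trace that progresses infinitely often. A sequent is derivable in \CPKF if it labels the root of a cyclic derivation.
\end{definition}

The condition on paths is an inclusion between languages of B\"uchi automata, and so it is decidable \citep{BS}. For an example, let $\tau$ be a closed term such that \PA proves $\tau=\cor{T\tau}$, so that $T\tau$ is the Truth-teller. Reading upwards from $T\tau\To\emptyset$, we cut in two arithmetical facts, apply (RepL) and ($T$L) with clause~3, and are back at $T\tau\To\emptyset$. This is a cyclic derivation. The analogous loop for $\To T\tau$ is not, since it has no progressing trace.

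The stages of Kripke's construction are $I_\alpha:=\{n\mid K(I_\beta,n)\text{ for some }\beta<\alpha\}$. We say that $\varphi$ \emph{holds at} $\alpha$ under an assignment $a$ if $\varphi^+$ is satisfied by $a$ in $(\mathbb N,I_\alpha)$. It then holds at all later stages. Let $|\varphi|_a$ be the least such $\alpha$, if there is one. This exists just when $\varphi$ is true under $a$ in the least fixed point.

Assignments $a$ at a conclusion and $a'$ at a premise \emph{respect} the edge if all formulae in the two antecedents hold at some stage, and $|\chi'|_{a'}\le|\chi|_a$ whenever $\chi$ continues as $\chi'$, with strict inequality in case of progress.

\begin{lemma}\label{lem:descent}
Suppose that the antecedent of a node holds at $\mu$ under $a$.
\begin{itemize}
\item[(i)] If the node is an initial sequent, some formula of the succedent holds at $\mu$ under $a$.
\item[(ii)] If the node is the conclusion of a left rule, \textnormal{(W)} or \textnormal{(Sub)}, there are a premise and an assignment $a'$ such that $a,a'$ respect the edge and the antecedent of the premise holds at $\mu$ under $a'$. Moreover, whenever a succedent formula of this premise holds at a stage under $a'$, a succedent formula of the conclusion holds at that stage under $a$.
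\end{itemize}
\end{lemma}
\begin{proof}
(i) Only regularity needs comment. If $\Reg(m,n)$, then $m$ and $n$ are of the same type, and their components correspond so that corresponding components are equal or related by $\Reg$. By induction on $\alpha$, therefore, $m\in I_\alpha$ implies $n\in I_\alpha$.

(ii) For (Sub), compose $a$ with $\theta$. For ($\neg\wedge$L) and ($\neg\forall$L), choose a premise or a value of the eigenvariable for which the active formula holds at the least stage of the principal formula. Otherwise let $a'=a$. In the case of ($T$L), put $\alpha=|Tt|_a$. Then $K(I_\beta,t)$ for some $\beta<\alpha$, and $\sigma$ is true. So $C$ holds at $\beta$.
\end{proof}

\begin{proposition}[Soundness]\label{pr:sound}
Every \CPKF-derivable sequent preserves truth in the least fixed point.
\end{proposition}
\begin{proof}
Suppose that a node fails to preserve truth under $a$. Then it is not an initial sequent, and some premise fails under an $a'$ such that $a,a'$ respect the edge. For left rules, (W) and (Sub), this is Lemma~\ref{lem:descent}. For right rules and (Cut) it is immediate, as only side formulae continue. For (IND), give $u$ a value $k$ such that $\varphi(k)$ is true and $\varphi(k+1)$ is not. A failure at the root thus generates an infinite path, and a progressing trace on it gives an infinite descending sequence of ordinals.
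\end{proof}

In particular, a sentence $\varphi$ with $\CPKF\vdash\ \To\varphi$ is true in every fixed point. We did not assume that truth is consistent, but cycles prove it.

\begin{proposition}\label{pr:cons}
\CPKF derives $Tx,T\ud\neg x\To\emptyset$. Hence it derives $\varphi,\neg\varphi\To\emptyset$ for all $\varphi$, and contains strong Kleene logic.
\end{proposition}
\begin{proof}
Use $Tx\To\Sent(x)$ and arithmetic to distinguish cases according to the form of $x$, and rewrite the two formulae by (RepL). Then apply ($T$L) and the logical left rules as follows.
\begin{itemize}
\item If $x$ is an equation, clauses 1 and 2 close the branch.
\item If $x=\ud Ty$ and $\Val(y,u)$, clauses 3 and 4 give $Tu$ and one of $T\ud\neg u$, $\neg\Sent(u)$. The second branch closes.
\item If $x=\ud\neg y$, we have $T\ud\neg y$, and clause 5 turns $T\ud\neg x$ into $Ty$.
\item If $x=y\,\ud\wedge\,z$, clauses 6 and 7 give $Ty$, $Tz$ and one of $T\ud\neg y$, $T\ud\neg z$.
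\item If $x=\ud\forall v.y$, clause 9 gives $T\ud\neg y[\dot z/v]$ for an eigenvariable $z$, and clause 8 gives $Ty[\dot z/v]$.
\end{itemize}
After weakening, each open branch ends in an instance $Ts,T\ud\neg s\To\emptyset$ of the root, to which we return by (Sub). The two formulae of this instance descend from the two formulae of the root, one from each, and at least one has progressed. So every infinite path carries two traces, of which one progresses infinitely often. The second claim follows by transparency.
\end{proof}

\subsection{Reasoning in \CPKF}
We now derive two principles that spare us from drawing graphs. Let $H$ be a set of sequents and $X$ a finite set of variables, the \emph{parameters}. We write $H\vdash_X S$ if the sequent $S$ has a cyclic derivation in which members of $H$ may also label leaves, and in which no parameter is an eigenvariable or is moved by a substitution. An \emph{$X$-instance} of a sequent is the result of a substitution that fixes $X$.

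The relation $\vdash_X$ is transitive: if we attach derivations to the leaves of a derivation, every infinite path eventually stays in one of the parts. Also, if \CPKF derives $S$, then $\emptyset\vdash_XS$ for every $X$. To see this, rename the variables of the derivation away from $X$, and restore those of $S$ by one application of (Sub).

\begin{lemma}[Positive reasoning]\label{lem:pos}
Let $H$ be a set of positive sequents closed under $X$-instances, and let $S$ be positive. If $S$ follows from $H$ and \PA in classical logic, with the parameters treated as constants, then $H\vdash_XS$.
\end{lemma}
\begin{proof}
Take $\vee$ and $\exists$ as primitive. Apply free-cut elimination \citep[\S2.4]{Bus} to a classical derivation of $S$ from $H$, the axioms of \PA and the atomic identity sequents. Every formula of the resulting derivation is an instance of a subformula of one of these sequents or of $S$, and so is positive. The negation rules are therefore applied to arithmetical formulae only. By Fact~\ref{fact:basic}(i), every step is available in \PKF.
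\end{proof}

A \emph{rule system} is a pair of arithmetical formulae $\Concl(r,x)$ and $\Prem(r,y)$. They are read ``$r$ is a rule with conclusion $x$'' and ``$y$ is a premise of $r$''. By the diagonal lemma there is a term $d(x)$ such that \PA proves
\[
d(x)=\cor{\exists r(\Concl(r,\dot x)\wedge\beta(r))},\quad\text{where }\beta(r):=\forall y(\Prem(r,y)\to Td(y)).
\]
We call $D(x):=Td(x)$ the \emph{derivability predicate} of the system. By transparency, \PKF derives
\begin{equation}\label{eq:fix}
D(x)\Leftrightarrow\exists r\big(\Concl(r,x)\wedge\forall y(\Prem(r,y)\to D(y))\big).
\end{equation}
Cycles provide induction on $D$ in which the induction hypothesis is a whole sequent.

\begin{lemma}[Rule induction]\label{lem:ind}
Let $x$ and $r$ be distinct variables outside $X$, with $r$ not free in $\GD$. Let $\mathit{IH}$ be the set of all sequents $\Prem(r,x\theta),\Gamma\theta\To\Delta\theta$, where $\theta$ fixes $X$. If
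\[
H\cup\mathit{IH}\ \vdash_{X\cup\{r\}}\ \Concl(r,x),\beta(r),\GD,
\]
then $H\vdash_X D(x),\GD$.
\end{lemma}
\begin{proof}
Let $B(r):=T\cor{\beta(\dot r)}$. We first derive two rules, the first with eigenvariable $r$:
\[
\rl{\Concl(r,x),B(r),\Gamma'\To\Delta'}{D(x),\Gamma'\To\Delta'}{U1}\qquad
\rl{D(s),\Gamma'\To\Delta'}{\Prem(r,s),B(r),\Gamma'\To\Delta'}{U2}
\]
We read them upwards. Between the steps we cut in arithmetical side conditions and equations and apply (RepL), which does not interrupt traces.

For (U1), apply ($T$L) with clause 9, then ($\exists$L), then clauses 5 and 6 and ($\wedge$L). This turns $D(x)$ into $T\cor{\Concl(\dot r,\dot x)}$ and $B(r)$. The former yields $\Concl(r,x)$ by transparency. There is a progressing trace from $D(x)$ to $B(r)$.

For (U2), apply clause 8 to $B(r)$, instantiate by $s$, and apply clause 7 and ($\vee$L). One branch has $T\cor{\neg\neg\neg\Prem(\dot r,\dot s)}$ and closes by transparency. The other has $T\cor{\neg\neg Td(\dot s)}$, which clauses 5 and 3 turn into $D(s)$. There is a trace from $B(r)$ to $D(s)$.

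Now take the given derivation and add $B(r)$ to every antecedent. All inferences remain correct, since $r$ is a parameter. At initial sequents and at leaves from $H$, remove $B(r)$ again by (W). Below the old root, cut $\beta(r)$ against $B(r)\To\beta(r)$ and apply (U1). This gives the new root $D(x),\GD$. At a leaf from $\mathit{IH}$ we now have
\[
B(r),\Prem(r,x\theta),\Gamma\theta\To\Delta\theta.
\]
Obtain this by (U2) from $D(x\theta),\Gamma\theta\To\Delta\theta$, and obtain that sequent from the new root by (Sub).

An infinite path that meets the new root only finitely often eventually stays in the old derivation, where it has its old trace. If it meets the new root infinitely often, follow $D(x)$ to $B(r)$, then $B(r)$ through the old derivation, then $B(r)$ to $D(x\theta)$ and back to $D(x)$. This trace progresses in every round. No variable of $X$ has been moved or used as an eigenvariable.
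\end{proof}

The set $\mathit{IH}$ is closed under $(X\cup\{r\})$-instances, and it is positive if $\GD$ is. So the two lemmas combine. To derive a positive sequent by rule induction, we may argue classically for the induction step. We may use earlier positive sequents, (IND) for positive formulae, and the sequent itself for the premises of the last rule, with arbitrary values of its other non-parameter variables. Since $H$ and $X$ are arbitrary, rule inductions can be nested. We argue in this way from now on.

\begin{definition}[Groundedness]
For an arithmetical relation $\prec$, let $A_\prec$ be the derivability predicate of the system in which $\Concl(r,x)$ is $r=x$ and $\Prem(r,y)$ is $y\prec r$. The relation $\prec$ is \emph{provably grounded} if \CPKF derives $\To A_\prec(x)$. The classical schema $\TI(\prec)$ is $\Prog(\varphi)\to\forall x\varphi(x)$ for all $\LT$-formulae $\varphi$, where $\Prog(\varphi)$ is $\forall x(\forall y(y\prec x\to\varphi(y))\to\varphi(x))$.
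\end{definition}
In this case \eqref{eq:fix} amounts to $A_\prec(x)\Leftrightarrow\forall y(y\prec x\to A_\prec(y))$.

\section{The Soundness Problem}\label{sec:reinhardt}

\begin{definition}[Licensed theories]
A classical theory is \emph{licensed} if it is obtained from \KF by adding
\begin{itemize}
\item[(a)] the universal closure of $\bigwedge\Gamma^+\to\bigvee\Delta^+$ for finitely many \CPKF-derivable sequents $\GD$, and
\item[(b)] the schema $\TI(\prec)$ for finitely many provably grounded relations $\prec$.
\end{itemize}
\end{definition}
Thus \KF is licensed, and so is \KFcs by Proposition~\ref{pr:cons}. We write $\Bew_U$ for the canonical provability predicate of $U$ in a standard Hilbert calculus.

\begin{theorem}[{\sc Soundness Problem}]\label{thm:refl}
For every licensed theory $U$,
\[
\CPKF\vdash\ \Bew_U(\cor{T\dot x\to T\dot y}),\ Tx\ \To\ Ty.
\]
\end{theorem}

The plan is to describe classical $\omega$-logic by a derivability predicate, to eliminate cuts by rule induction, and to show by another rule induction that what remains preserves truth.

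Fix $U$. Let $E(x,y)$ be the disjunction of $\Reg(x,y)$ and of the formulae
\[
\exists\vec z\,\big(x=\cor{\textstyle\bigwedge\Gamma(\dot{\vec z})}\wedge y=\cor{\textstyle\bigvee\Delta(\dot{\vec z})}\big)
\]
for the sequents added under (a). By transparency, \CPKF derives
\begin{equation}\label{eq:E}
E(x,y),Tx\To Ty.
\end{equation}
By Fact~\ref{fact:basic}(iii), we may replace regularity and the axioms (a) by the single \emph{$E$-axiom} $\forall x\forall y(E(x,y)\wedge Tx\to Ty)$. As only finitely many axioms are replaced, \PA verifies that no theorem is lost.

\subsection{Classical $\omega$-logic inside \CPKF}
An \emph{item} is a signed sentence $+\varphi$ or $-\varphi$ of $\LT$, or an \emph{atom} $+[n]$ or $-[n]$, where $n$ is a number. The sign $-$ represents classical negation, and $+[n]$ represents the claim that $n$ is true. The item $\iota^*$ is $\iota$ with its sign reversed. Each item is conjunctive or disjunctive, and has components:
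\begin{itemize}
\item $+(s=t)$ has no components, and is conjunctive iff $s$ and $t$ have the same value;
\item $+Tt$ is conjunctive with the component $+[n]$, where $n$ is the value of $t$;
\item $+\neg\varphi$, $+(\varphi\wedge\psi)$ and $+\forall v\varphi$ are conjunctive; their components are, respectively, $-\varphi$; the two items $+\varphi,+\psi$; and all items $+\varphi(\bar n)$;
\item $+[n]$ is conjunctive iff $\Cj(n)$, and its components are the $+[m]$ with $m\lhd n$;
\item $\iota^*$ has the type opposite to that of $\iota$, and its components are the $\kappa^*$ with $\kappa$ a component of $\iota$.
\end{itemize}
Atoms have \emph{rank} $0$. The rank of $\pm\varphi$ is one more than the number of connectives and quantifiers in $\varphi$. So components of atoms are atoms, and components of other items have smaller rank.

Let $\Theta$ range over finite sets of items, read disjunctively. Consider the following rules with conclusion $\langle k,\Theta\rangle$. All premises have the same first coordinate $k$.
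\begin{itemize}
\item[(Ax)] No premises, if $-[m],+[n]\in\Theta$ and either $m=n$ or $E(m,n)$.
\item[($\bigwedge$)] For a conjunctive $\iota\in\Theta$, the premises $\Theta\cup\{\kappa\}$ for all components $\kappa$ of $\iota$.
\item[($\bigvee$)] For a disjunctive $\iota\in\Theta$ and a component $\kappa$ of $\iota$, the premise $\Theta\cup\{\kappa\}$.
\item[(cut)] For an item $\iota$ of rank at most $k$, the premises $\Theta\cup\{\iota\}$ and $\Theta\cup\{\iota^*\}$.
\end{itemize}
This is a rule system. Let $D(k,\Theta)$ be its derivability predicate. By \eqref{eq:fix}, $D$ is closed under the four rules.

\begin{lemma}[Cut elimination]\label{lem:cut}
\CPKF derives the following sequents. The conditions on the right are arithmetical and belong to the antecedents.
\[
\begin{array}{lll}
(a)&D(k,\Theta)\To D(k',\Theta')&k\le k',\ \Theta\subseteq\Theta';\\[1mm]
(b)&D(k,\Theta)\To D(k,\Theta')&\Theta\subseteq\Theta'\cup\{\iota\},\ \iota\text{ conjunctive of positive rank,}\\
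&&\text{some component }\kappa\text{ of }\iota\text{ is in }\Theta';\\[1mm]
(c)&D(k,\Theta),D(k,\Theta'\cup\{\iota^*\})\To D(k,\Theta')&\Theta\subseteq\Theta'\cup\{\iota\},\ \iota\text{ disjunctive of rank }k+1;\\[1mm]
(d)&D(k+1,\Theta)\To D(k,\Theta);\\[1mm]
(e)&D(k,\Theta)\To D(0,\Theta).
\end{array}
\]
\end{lemma}
\begin{proof}
We prove (a)--(d) by rule induction on the first formula, with no parameters.

(a) If a premise of the last rule is $\Theta\cup\{\kappa\}$, the induction hypothesis gives $D(k',\Theta'\cup\{\kappa\})$. Apply the same rule again.

(b) Since $\iota$ is not an atom, it is not used by (Ax). Unless the last rule decomposes $\iota$, we therefore argue as in (a). If it does decompose $\iota$, it is ($\bigwedge$), and one of its premises is $\Theta\cup\{\kappa\}\subseteq\Theta'\cup\{\iota\}$. The induction hypothesis gives $D(k,\Theta')$.

(c) For each premise $\Theta\cup\{\kappa\}$ of the last rule, (a) gives $D(k,\Theta'\cup\{\kappa,\iota^*\})$. So the induction hypothesis, with $\Theta'\cup\{\kappa\}$ for $\Theta'$, gives $D(k,\Theta'\cup\{\kappa\})$. Unless the last rule decomposes $\iota$, apply it again. Otherwise it is ($\bigvee$), and $\kappa$ is a component of $\iota$. Then (b), applied to $D(k,\Theta'\cup\{\iota^*\})$, gives $D(k,\Theta'\cup\{\kappa^*\})$. As $\kappa$ has rank at most $k$, (cut) gives $D(k,\Theta')$.

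(d) Apply the induction hypothesis and the same rule, unless the last rule is a cut on an item $\iota$ of rank $k+1$. In that case we obtain $D(k,\Theta\cup\{\iota\})$ and $D(k,\Theta\cup\{\iota^*\})$. One of $\iota,\iota^*$ is disjunctive, and (c) applies.

(e) Use (d) and (IND) on $u$ for the formula $D(\max(k-u,0),\Theta)$.
\end{proof}

Write $\Der\,\Theta$ for $D(0,\Theta)$. By (a) and (e), $\Der$ is closed under weakening and under cuts of every rank. It is therefore closed under the usual rules of classical $\omega$-logic for the primitive and the defined logical constants.

\subsection{From $U$-proofs to infinitary derivations}
\begin{lemma}[Embedding]\label{lem:emb}
\CPKF derives $\Sent(x),\Bew_U(x)\To\Der\{+x\}$.
\end{lemma}
\begin{proof}
We argue in \CPKF. Every induction on numbers below is for a positive formula, and so is an application of (IND).

\emph{Step 1.} If the sentences $\varphi$ and $\psi$ arise from one formula by substituting closed terms of the same values, then $\Der\{-\varphi,+\psi\}$. This is shown by induction on rank. For equations, one of the two items is conjunctive and has no components. In all other cases, apply ($\bigwedge$) to the conjunctive item and, in each premise, ($\bigvee$) to the corresponding component of the other item. What remains is an instance of (Ax) or of the induction hypothesis.

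\emph{Step 2.} For each arithmetical formula $\chi(\vec x)$, \CPKF derives $\chi(\vec x)\To\Der\{+\chi(\dot{\vec x})\}$ and $\neg\chi(\vec x)\To\Der\{-\chi(\dot{\vec x})\}$. This is shown by induction on $\chi$ in the metatheory.

\emph{Step 3.} If $\psi$ results from an axiom of $U$ by substituting numerals for its free variables, then $\Der\{+\psi\}$.

The logical axioms, including those for instantiation and identity, follow from Step~1 by a fixed number of inferences. The quantifier-free axioms of arithmetic follow because \PA proves that $\Val$ satisfies them.

For an induction axiom, we obtain $\Der\{-\varphi(0),-\forall v(\varphi(v)\to\varphi(Sv)),+\varphi(\bar n)\}$ from Step~1 by induction on $n$, and apply ($\bigwedge$).

For an instance of $\TI(\prec)$, we show $\Der\{-\Prog(\varphi),+\varphi(\bar n)\}$ by rule induction on $A_\prec(n)$. For each $m$ we have $\Der\{-\Prog(\varphi),+(\bar m\prec\bar n\to\varphi(\bar m))\}$. This holds by the induction hypothesis if $m\prec n$, and by Step~2 otherwise. So $\Der\{-\Prog(\varphi),+\forall y(y\prec\bar n\to\varphi(y))\}$. Together with $\Der\{-\varphi(\bar n),+\varphi(\bar n)\}$, this gives the claim on instantiating $-\Prog(\varphi)$ by $n$. Since $\prec$ is provably grounded, the claim holds for all $n$, and the axiom follows by ($\bigwedge$).

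For the fixed-point axiom, fix $n$ and suppose $\Cj(n)$. By Step~2 it suffices to derive
\[
\{-[n],+\forall y(y\lhd\bar n\to Ty)\}\qquad\text{and}\qquad\{-\forall y(y\lhd\bar n\to Ty),+[n]\}.
\]
The first reduces, by Step~2, to the sets $\{-[n],+[m]\}$ for $m\lhd n$, which follow from (Ax) by ($\bigvee$). For the second, apply ($\bigwedge$) to $+[n]$. In the premise containing $+[m]$, instantiate the quantifier by $m$, and use Step~2 and (Ax). The case $\neg\Cj(n)$ is dual.

The $(m,n)$-instance of the $E$-axiom follows from (Ax) if $E(m,n)$, and from Step~2 otherwise.

\emph{Step 4.} Given a $U$-proof, we show by induction on $u$ that $\Der\{+\psi\}$ for every numerical instance $\psi$ of each of its first $u$ lines. Axioms are covered by Step~3, modus ponens by cut, and generalization by ($\bigwedge$).
\end{proof}

\subsection{From infinitary derivations to truth}
\begin{lemma}\label{lem:atoms}
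\CPKF derives
\[
\Der\,\Theta,\ \text{``$\Theta$ consists of atoms''},\ \forall m(-[m]\in\Theta\to Tm)\ \To\ \exists n(+[n]\in\Theta\wedge Tn).
\]
\end{lemma}
\begin{proof}
The sequent is positive. We use rule induction and argue classically, by Lemma~\ref{lem:pos}, from the induction hypothesis, \eqref{eq:E} and $Tx\Leftrightarrow K(T,x)$.

Suppose that the antecedent holds and the succedent fails. Cuts have rank $0$, so all premises of the last rule consist of atoms. By the induction hypothesis, a premise $\Theta\cup\{+[m]\}$ gives $Tm$, and a premise $\Theta\cup\{-[m]\}$ gives that $Tm$ fails. Hence the last rule is not (cut). By \eqref{eq:E} it is not (Ax).

Suppose it decomposes $+[n]$. Then either $n$ is conjunctive and all its components are true, or $n$ is disjunctive and one of them is true. So $Tn$, contrary to the failure of the succedent. Suppose it decomposes $-[n]$. Then either $n$ is disjunctive and none of its components is true, or $n$ is conjunctive and one of them is not true. So $Tn$ fails, contrary to the antecedent.
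\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refl}]
From $\Bew_U(\cor{T\dot x\to T\dot y})$, Lemma~\ref{lem:emb} gives $\Der\{+(T\bar x\to T\bar y)\}$. From (Ax) we get $\Der\{-(T\bar x\to T\bar y),-[x],+[y]\}$, and a cut gives $\Der\{-[x],+[y]\}$. Given $Tx$, Lemma~\ref{lem:atoms} yields $Ty$.
\end{proof}

Taking $x=\cor{0=0}$, we see that \CPKF derives $\Bew_U(\cor{T\dot y})\To Ty$, and hence the consistency of $U$.

\begin{corollary}[Classical detours are eliminable]\label{cor:closure}
A sequent is derivable in \CPKF if and only if it is a significant inference of some licensed theory. In particular, every significant inference of \KF or \KFcs is derivable in \CPKF.
\end{corollary}
\begin{proof}
One direction holds by definition. For the other, let $\GD$ be a significant inference of a licensed $U$, and put $g(\vec z):=\cor{\bigwedge\Gamma(\dot{\vec z})}$ and $h(\vec z):=\cor{\bigvee\Delta(\dot{\vec z})}$. Then $U\vdash\forall\vec z(Tg(\vec z)\to Th(\vec z))$. So \PA proves that $x=g(\vec z)$ and $y=h(\vec z)$ imply $\Bew_U(\cor{T\dot x\to T\dot y})$. Theorem~\ref{thm:refl} gives $Tg(\vec z)\To Th(\vec z)$, and transparency gives $\GD$.
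\end{proof}

The transfinite induction that \citet{Nic} adds to \PKF need no longer be postulated.

\begin{corollary}\label{cor:ti}
If $\prec$ is provably grounded, \CPKF is closed under the rule
\[
\frac{\forall y(y\prec x\to\varphi(y)),\GD,\varphi(x)}{\GD,\forall x\varphi(x)}\qquad(x\text{ not free in }\Gamma,\Delta).
\]
Every proper initial segment of the standard ordering of type $\varepsilon_0$ is provably grounded.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:ind} to $\GD,\varphi(x)$, with all its free variables other than $x$ as parameters. The induction hypothesis yields $\GD,\forall y(y\prec r\to\varphi(y))$, and a cut with the premise completes the step. If $\prec$ is one of the initial segments mentioned, \KF proves $\TI(\prec)$ and $\Prog(A_\prec)$. So $\To A_\prec(x)$ is a significant inference of \KF.
\end{proof}

\section{The strength of \CPKF}\label{sec:strength}

Let $V$ be the set of closed terms built from symbols $f_0,f_1,f_2,\dots$, where $f_n$ has arity $n$. From now on $\prec$ is the \emph{lexicographic path order} on $V$. That is, $\beta\prec\alpha=f_n(\alpha_1,\dots,\alpha_n)$ iff
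\begin{itemize}
\item[(L1)] $\beta\preceq\alpha_i$ for some $i$, or
\item[(L2)] $\beta=f_m(\beta_1,\dots,\beta_m)$, each $\beta_j\prec\alpha$, and either $m<n$, or $m=n$ and $\vec\beta$ precedes $\vec\alpha$ lexicographically.
\end{itemize}
We code $V$ bijectively by the natural numbers, so that proper subterms have smaller codes. The relation $\prec$ is primitive recursive, and \PA proves that it is a linear order. Its first elements are $\mathbf 0:=f_0$, $\mathbf 1:=f_1(\mathbf 0)$, $\mathbf 2:=f_1(\mathbf 1)$, and so on. The terms built from $f_0,\dots,f_m$ are exactly those below $\lambda_m:=f_{m+1}(\mathbf 0,\dots,\mathbf 0)$.

The order types of the lexicographic path orders over finite signatures have supremum $\vartheta(\Omega^\omega)$ \citep{DO,MW}. Each such order embeds in the terms below some $\lambda_m$: send the $i$-th symbol, applied to $\vec t$, to $f_m(\mathbf i,\vec t,\mathbf 0,\dots,\mathbf 0)$. So $(V,\prec)$ has order type $\vartheta(\Omega^\omega)$.

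Let $\prec_\lambda$ be the restriction of $\prec$ to the terms below $\lambda$. We write $\TI(\lambda)$ for $\TI(\prec_\lambda)$, and $\TI(<V)$ for the union of these schemata for $\lambda\in V$.

\subsection{From transfinite induction to \CPKF}
Write $A$ for $A_\prec$.

\begin{lemma}\label{lem:lpo}
For each $n$, \CPKF derives $A(x_1),\dots,A(x_n)\To A(f_n(x_1,\dots,x_n))$.
\end{lemma}
\begin{proof}
We use induction on $n$ in the metatheory. Call the sequent $S(\vec x)$. Apply Lemma~\ref{lem:ind} $n$ times, the $i$-th time to $A(x_i)$, with $r_1,\dots,r_{i-1}$ as parameters and in place of $x_1,\dots,x_{i-1}$. It remains to derive $S(\vec r)$ from the hypotheses
\[
S(r_1,\dots,r_{i-1},s_i,\dots,s_n)\ \text{ with }s_i\prec r_i\text{ added to the antecedent}\qquad(1\le i\le n).
\]
In other words, we may assume $S(\vec s)$ whenever $\vec s$ precedes $\vec r$ lexicographically.

Assume $A(r_1),\dots,A(r_n)$. We show $z\prec f_n(\vec r)\to A(z)$ by course-of-values induction on the code $z$; this formula is positive. In case (L1), $z\preceq r_i$ for some $i$, and $A(z)$ follows by \eqref{eq:fix}. In case (L2), $z=f_m(z_1,\dots,z_m)$, where each $z_j$ has a smaller code and lies below $f_n(\vec r)$. So $A(z_j)$ for each $j$. If $m<n$, we get $A(z)$ from the lemma for $m$. If $m=n$, we get it from the hypotheses. Finally, \eqref{eq:fix} gives $A(f_n(\vec r))$.
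\end{proof}

\begin{corollary}\label{cor:lower}
For each $\lambda\in V$, \CPKF derives $\To A(\bar\lambda)$, and $\KFcs+\TI(\lambda)$ is licensed.
\end{corollary}
\begin{proof}
The first claim follows by induction on the term $\lambda$. Rule induction gives $A(x)\To A_{\prec_\lambda}(x)$, so $A_{\prec_\lambda}(x)$ holds for $x\prec\lambda$. Any other $x$ has no $\prec_\lambda$-predecessors. Thus $\prec_\lambda$ is provably grounded.
\end{proof}

\subsection{From \CPKF to transfinite induction}
A cyclic derivation has no height on which to induct. A substitute comes from the theory of size-change termination. We use the following theorem of \citet{Lee}; see also \citet[\S\S1--2]{BAL}.

\begin{fact}[Ranking functions]\label{fact:lee}
Consider a finite directed multigraph. Each node has a finite set of variables, and each edge carries constraints $x\ge y$ or $x>y$, where $x$ is a variable of its source and $y$ a variable of its target. Suppose that every infinite path has a tail carrying a chain of consecutive constraints, infinitely many of which are strict. Then each node $v$ can be given an expression
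\[
\rho_v=\min(\max S_1,\dots,\max S_l),
\]
where the $S_i$ are finite sets of tuples of variables of $v$ and natural number constants, ordered lexicographically, with the following property. Whenever natural number values satisfy the constraints of an edge from $v$ to $v'$, the value of $\rho_{v'}$ is lexicographically smaller than the value of $\rho_v$.
\end{fact}

By padding, we may assume that all tuples have the same length $n\ge1$. Whether $\rho_{v'}$ is smaller than $\rho_v$ depends only on how finitely many values and constants are ordered. If we read the constant $i$ as $\mathbf i$, the $i$-th element of $V$, then \PA therefore proves the same decrease for values in $(V,\prec)$, by checking finitely many cases.

\begin{lemma}[Main Lemma]\label{lem:main}
If \CPKF derives $\To\varphi$ for a sentence $\varphi$, there is a $\lambda\in V$ such that $\KF+\TI(\lambda)\vdash T\cor\varphi$. Moreover, $\varphi$ holds at a stage of Kripke's construction below the order type of $\prec_\lambda$.
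\end{lemma}
\begin{proof}
Fix a cyclic derivation. Regard the antecedent formulae of a node as its variables. Give an edge the constraint $\chi\ge\chi'$ whenever $\chi$ continues as $\chi'$, and $\chi>\chi'$ in case of progress. The hypothesis of Fact~\ref{fact:lee} is then the condition of Definition~\ref{df:cpkf}. We obtain expressions $\rho_v$ whose values are $n$-tuples. Put $m:=n+1$ and $\lambda:=\lambda_m$. We argue in $\KF+\TI(\lambda)$.

\emph{Stages.} By the diagonal lemma and Fact~\ref{fact:basic}(iii), there is a formula $I_\alpha(x)$ such that
\[
I_\alpha(x)\leftrightarrow\exists\beta\prec\alpha\ K(I_\beta,x).
\]
The $I_\alpha$ increase with $\alpha$. By $\TI(\lambda)$ and the fixed-point axiom, $I_\alpha\subseteq T$ for $\alpha\prec\lambda$. We now understand ``holds at'', $|\chi|_a$ and ``respect'' in terms of these stages below $\lambda$. Least stages exist by $\TI(\lambda)$. The proof of Lemma~\ref{lem:descent} uses only the recursion equation and transfinite induction, so that lemma remains available. Only finitely many nodes and formulae are involved, and so all of this is expressible in $\LT$.

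\emph{The bound.} Call a node $v$ with an assignment $a$ \emph{live} if every formula $\chi$ of its antecedent holds at some stage below $\lambda$. In that case let $\rho_v(a)$ be the value of $\rho_v$ at the stages $|\chi|_a$. Let $\mu$ be the largest of these stages, or $\mathbf 0$ if there are none. Put
\[
F(v,a):=f_m(\rho_v(a),\mu).
\]
Then $\mu\prec F(v,a)\prec\lambda$. We prove by transfinite induction on $F(v,a)$:
\begin{equation}\label{eq:claim}
\text{if $(v,a)$ is live, some succedent formula of $v$ holds at $F(v,a)$ under $a$.}
\end{equation}
Write $F$ for $F(v,a)$. The induction hypothesis is used in the following form.
\begin{itemize}
\item[($\dagger$)] Let $v'$ be a premise of $v$. Suppose that $a,a'$ respect the edge, and that every antecedent formula of $v'$ holds under $a'$ at a stage below $F$. Then some succedent formula of $v'$ holds under $a'$ at a stage below $F$.
\end{itemize}
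Indeed, $\rho_{v'}(a')$ precedes $\rho_v(a)$ lexicographically. Each argument of $F(v',a')$ is either one of the stages just assumed to be below $F$, or a constant $\mathbf i$, which is below $F$ because $m\ge2$. So $F(v',a')\prec F$ by (L2), and \eqref{eq:claim} applies to $(v',a')$.

Suppose now that no succedent formula of $v$ holds at $F$ under $a$. We obtain a contradiction in each case.

\emph{Initial sequents, left rules, \textnormal{(W)} and \textnormal{(Sub)}.} Apply Lemma~\ref{lem:descent}(i), or Lemma~\ref{lem:descent}(ii) followed by ($\dagger$).

\emph{Right rules.} The antecedent is unchanged. By ($\dagger$), in each premise, and for each value of the eigenvariable if there is one, an active formula holds at a stage below $F$. For the logical rules it follows that the principal formula holds at $F$. In the case of ($\forall$R) the stages of the instances may vary, but $F$ bounds them all. For ($T$R), $\sigma$ is true and $C$ holds at some $\beta\prec F$. So $K(I_\beta,t)$, and $Tt$ holds at $F$.

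\emph{\textnormal{(Cut)}.} By ($\dagger$) for the first premise, the cut formula holds at a stage below $F$. Only side formulae continue into the second premise, so ($\dagger$) applies to it as well. It gives a formula of $\Delta$ that holds below $F$.

\emph{\textnormal{(IND)}.} Let $\psi$ be the induction formula. We show by induction on $k$ that $\psi(k)$ holds at a stage below $F$. For $k=0$ it holds at $\mu$. The step is ($\dagger$), with $k$ as the value of the eigenvariable; again only side formulae continue. Hence $\psi(t)$ holds at $F$.

This proves \eqref{eq:claim}. The root has an empty antecedent and so is live. Thus $\varphi$ holds at some $F\prec\lambda$. Since $I_F\subseteq T$ and $\varphi^+$ is positive, we obtain $\varphi^+$, and so $T\cor\varphi$.

For the last claim, interpret this proof in the standard model with $T$ the least fixed point. By transfinite induction, $I_\alpha$ is there the stage of Kripke's construction whose index is the order type of $\prec_\alpha$.
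\end{proof}

\begin{theorem}[Strength]\label{thm:strength}
For every $\LT$-sentence $\varphi$, the following are equivalent:
\begin{itemize}
\item[(i)] $\CPKF\vdash\ \To\varphi$;
\item[(ii)] $\KF+\TI(<V)\vdash T\cor\varphi$;
\item[(iii)] $\KFcs+\TI(<V)\vdash T\cor\varphi$.
\end{itemize}
In particular, the three theories have the same arithmetical theorems. The supremum of the stages $|\varphi|$ of the sentences derivable in \CPKF is the small Veblen ordinal $\vartheta(\Omega^\omega)$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:main} shows that (i) implies (ii), and (ii) clearly implies (iii). A proof as in (iii) uses only $\TI(\lambda)$ for some $\lambda$, so (iii) implies (i) by Corollaries~\ref{cor:lower} and~\ref{cor:closure}.

The supremum is at most $\vartheta(\Omega^\omega)$ by Lemma~\ref{lem:main}. If $\beta\prec\alpha$, then $A(\bar\beta)$ is reached from $A(\bar\alpha)$ by unfolding truth clauses, as in (U1) and (U2), and so $|A(\bar\beta)|<|A(\bar\alpha)|$. Hence $|A(\bar\alpha)|$ is at least the order type of $\prec_\alpha$. By Corollary~\ref{cor:lower}, all sentences $A(\bar\alpha)$ are derivable.
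\end{proof}

\begin{remark}
The cycles cannot be traded for the obvious induction rule on truth, which infers $Tt,\GD,\varphi(t)$ from $K(\varphi,u),\GD,\varphi(u)$. Under the translation $\varphi\mapsto\varphi^+$, finite derivations with this rule become proofs in the theory of positive inductive definitions with both induction principles restricted to positive formulae. That theory proves membership in a least fixed point only for elements of stage below $\varphi_\omega(0)<\Gamma_0$ \citep[\S1]{Ara}. In classical logic, by contrast, cyclic and inductive systems for arithmetical inductive definitions are equally strong \citep{DM}.
\end{remark}

\section{Conclusion}

Reinhardt wanted the use of nonsignificant sentences to be justified within the significant framework. Theorem~\ref{thm:refl} provides such a justification in the form that Hilbert envisaged. It is one finite derivation, whose lines preserve truth in Kripke's least fixed point and whose steps are those of \PKF, and it shows that \KF is a reliable instrument. G\"odel's second theorem is no obstacle. Finitary reasoning is contained in the theories that Hilbert wished to justify, whereas the groundedness of truth is part of Kripke's conception and is not contained in \KF. For the same reason, the transfinite induction that \citet{CS} leave in need of a justification can be obtained from within (Corollary~\ref{cor:ti}).

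Two qualifications are in order. First, \CPKF is a theory of the least fixed point. Its theorems are true in all fixed points, but some of its sequents, such as $T\tau\To\emptyset$ for the Truth-teller, fail in larger ones. It is accordingly not closed under contraposition. Someone who wants to stay neutral among the fixed points will not accept it, and the thesis of \citet{HH} is not refuted if it is restricted to such neutral theories. For Kripke's theory of grounded truth, however, it fails by a wide margin. Second, a classical theorist who adopts cyclic proofs for arbitrary classical sequents gets further still, as the result of \citet{BL} shows. What Corollary~\ref{cor:closure} establishes is that classical logic and full induction add no significant inference to those that the partial logician has already derived.

Theorem~\ref{thm:strength} characterizes the derivable sentences of \CPKF by a classical theory that is specified independently of it. For derivable inferences, the characterization in Corollary~\ref{cor:closure} still refers to \CPKF itself. We leave open whether they are exactly the significant inferences of the classical theory in which both numerical induction and induction on truth are restricted to universally quantified implications between positive formulae.

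\end{document}
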